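\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\Large\bf Quasi-locality of stationary determinantal processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
This paper characterizes the symbols for which the conditional probabilities
of a stationary determinantal process on $\Z^d$ are continuous, almost
everywhere or everywhere, as functions of the conditioning.

Let $f:\T^d\to[0,1]$ be measurable, where $\T=\R/2\pi\Z$. We exclude the cases
$f=0$ a.e.\ and $f=1$ a.e. Integrals are taken with respect to normalized
Lebesgue measure, and
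\[
e_k(\theta)=e^{ik\cdot\theta},\qquad \hat f(k)=\int f\,\overline{e_k},\qquad
G(f)=\exp\int\ln f .
\]
The determinantal process with symbol $f$ is the random element $\eta$ of
$\{0,1\}^{\Z^d}$ whose law $\PP=\PP^f$ is given by the Toeplitz minors
\[
\PP(\eta=1\mbox{ on }S)=\det\big(\hat f(j-k)\big)_{j,k\in S},
\qquad S\subset\Z^d\mbox{ finite}.
\]
The process $1-\eta$ has the symbol $1-f$. Put
\[
q(\omega)=\PP(\eta_0=1\mid \eta_k=\omega_k,\ k\ne0).
\]
One calls $\PP$ {\it quasi-local} if $q$ has a version which is continuous in
the product topology, and {\it almost surely quasi-local} if $q$ has a version
which is continuous at $\PP$-almost every point. These properties underlie
the notions of a Gibbs and an almost Gibbs measure (see, e.g., \cite{PV}).

Shirai and Takahashi \cite{ST} established the Gibbs property for symbols
bounded away from both $0$ and $1$. Kernels of norm less than one, which here
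means $\sup f<1$, were studied by Georgii and Yoo \cite{GY} in the continuum
and by Yoo \cite{Y} on discrete sets. For an arbitrary symbol, Lyons and
Steif \cite{LS} proved that conditioning at infinity cannot change the process
(the strong full $K$ property) if and only if
\begin{equation}
\int\frac{|T|^2}{f(1-f)}<\infty\quad
\mbox{for some trigonometric polynomial }T\ne0. \label{K}
\end{equation}
In their theorem the sites between the origin and the distant boundary are
left free. In the definition of quasi-locality these sites are frozen, and a
frozen configuration may transmit the influence of the boundary. Quasi-locality
of $\PP^f$ is among the open problems in Section 9 of \cite{LS}.
Our main result is the following.

\medskip\noindent
{\bf (A)} {\it In every dimension, $\PP^f$ is almost surely quasi-local if
and only if (\ref{K}) holds.}
\medskip

For example, this covers all trigonometric polynomials $f$ (take $T=f(1-f)$).
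It also covers the horizontal edges of the uniform spanning tree of $\Z^2$,
for which $f/(1-f)=\sin^2(\theta_1/2)/\sin^2(\theta_2/2)$.

We can in fact identify all the points of continuity. Let $\cP(S)$ be the space
of trigonometric polynomials with frequencies in $S$. For a weight
$u:\T^d\to[0,\infty]$, which need not be integrable, and for $0\notin S$,
introduce the Szeg\H o infimum
\[
\sigma(u,S)=\inf_{P\in\cP(S)}\int|1+P|^2u\ \in[0,\infty].
\]
Throughout the paper $w=f/(1-f)$, with the conventions $1/0=\infty$ and
$1/\infty=0$.

\medskip\noindent
{\bf (B)} {\it Let $S,Z\subset\Z^d\setminus\{0\}$ be the sets of ones and
zeros of $\omega$. Some version of $q$ is continuous at $\omega$ if and only if
\begin{equation}
\sigma(w,S)=1/\sigma(1/w,Z). \label{dual}
\end{equation}
A single version serves for all such $\omega$. Thus $\PP^f$ is quasi-local if
and only if (\ref{dual}) holds for every partition
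$\Z^d\setminus\{0\}=S\cup Z$.}
\medskip

When $Z$ is empty and $w$ is integrable, (\ref{dual}) is Kolmogorov's
interpolation formula. For bounded $w$, an identity of the same form is the
tool used in \cite{Y}. Unlike (\ref{K}), the criterion (B) is not an
integrability test. We decide it for two classes of symbols.

\medskip\noindent
{\bf (C)} {\it {\rm (i)} Suppose that $w$ has finitely many singularities of
Fisher--Hartwig type:
\begin{equation}
C^{-1}\le w(\theta)\prod_{r=1}^R|\theta-\theta_r|^{-2\alpha_r}\le C
\quad\mbox{a.e.}, \label{FH}
\end{equation}
where the points $\theta_r$ are distinct, the $\alpha_r$ are arbitrary nonzero
real numbers, and $|\cdot|$ is the distance on $\T^d$. Then $\PP^f$ is
quasi-local.

{\rm (ii)} Suppose that $d\ge2$, that $f$ is real analytic, and that $f(1-f)$
vanishes on a piece of a real analytic hypersurface which is not flat. Then
$\PP^f$ is not quasi-local.}
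\medskip

In particular, every real analytic symbol on the circle gives a quasi-local
process. On $\Z^2$, by contrast, the finitely dependent process with
$f=(\cos\theta_1+\cos\theta_2-1)^2/9$ is almost surely quasi-local but not
quasi-local.

On $\Z$ there is also a one-sided problem. Let
$\gamma=\PP(\eta_0=1\mid\eta_k,\ k<0)$, and let $\underline\gamma_n$,
$\overline\gamma_n$ be the essential infimum and supremum of $\gamma$ given
$\eta_{-n},\dots,\eta_{-1}$. Write $D_n(f)=\det(\hat f(j-k))_{j,k=1}^n$.

\medskip\noindent
{\bf (D)} {\it The function $\gamma$ has an almost everywhere continuous
version if and only if $\ln(f(1-f))$ is integrable. In that case}
\begin{equation}
\E(\overline\gamma_n-\underline\gamma_n)\le
\left(\frac1{2n}\ln\frac{D_n(f)}{G(f)^n}\right)^{1/2}+
\left(\frac1{2n}\ln\frac{D_n(1-f)}{G(1-f)^n}\right)^{1/2}\longrightarrow0.
\label{rate}
\end{equation}

The entropy of $\PP^f$ is $\E H(\gamma)$, where $H$ is the binary entropy
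function. By concavity it is at least
$\E\min\{H(\underline\gamma_n),H(\overline\gamma_n)\}$. Lower bounds of this
kind are used in \cite{LS}; compare Question 9.4 there. By (\ref{rate}), they
converge to the entropy whenever $\ln(f(1-f))$ is integrable. The proof shows
that otherwise they all vanish.

To obtain these results, we compute the essential lower and upper limits of
$q$ at an arbitrary configuration:
\begin{equation}
\underline q(\omega)=\frac1{1+\sigma(1/w,Z)},\qquad
\overline q(\omega)=1-\frac1{1+\sigma(w,S)}. \label{lim}
\end{equation}
This extends the expression of conditional probabilities by Szeg\H o infima
given in \cite{LS} for conditioning on ones. Equality of the two limits is
then reduced to the statement that two orthogonal subspaces fill $L^2(\T^d)$.
For typical $\omega$ we prove this by counting dimensions per site. The same
idea identifies the free and wired spanning forests of amenable Cayley graphs
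\cite{BLPS}, and it was applied to conditioned determinantal measures in
\cite{Me}. Under (\ref{FH}) we argue by smoothing. This adapts to
non-integrable weights the classical fact that a summation basis is
hereditarily complete (see \cite{Ma} for this notion).

\section{The limits $\underline q(\omega)$ and $\overline q(\omega)$}
Here we derive (\ref{lim}) and (B), and then give a sufficient condition for
(\ref{dual}).

First let $S,Z$ be disjoint {\it finite} subsets of $\Z^d\setminus\{0\}$.
By inclusion and exclusion,
\[
\PP(\eta=1\mbox{ on }S,\ \eta=0\mbox{ on }Z)=(-1)^{|Z|}\det M,
\]
where $M$ is the matrix of the Hermitian form $\int f|x+y|^2-\int|y|^2$ in
$x\in\cP(S)$, $y\in\cP(Z)$. A nonzero trigonometric polynomial vanishes only on
a null set. Hence the $S$-block of $M$ is positive definite and the $Z$-block
is negative definite. It follows that $M$ is invertible, so every cylinder has
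positive probability.

Let $q(S,Z)$ be the probability that $\eta_0=1$ given this cylinder. It is a
ratio of two determinants, namely the Schur complement of $M$ in the matrix
belonging to $S\cup\{0\}$, $Z$. Thus it is the critical value of
\[
\Phi(x,y)=\int f\,|1+x+y|^2-\int|y|^2 .
\]
Since $\Phi$ is convex in $x$ and concave in $y$,
\begin{equation}
q(S,Z)=\max_{y\in\cP(Z)}\ \min_{x\in\cP(S)}\Phi(x,y). \label{saddle}
\end{equation}
In particular, $q(S,Z)$ decreases when $S$ is enlarged and increases when $Z$ is
enlarged, a monotonicity known from \cite{L}.

Now fix $\omega$, with $S$, $Z$ as in (B). Put
\[
\Lambda_n=[-n,n]^d\cap\Z^d,\qquad S_n=S\cap\Lambda_n,\qquad Z_n=Z\cap\Lambda_n.
\]
Let $\underline q_n(\omega)$, $\overline q_n(\omega)$ be the essential infimum
and supremum of $q$ on the cylinder defined by $S_n,Z_n$. Their monotone limits
are, by definition, $\underline q(\omega)$ and $\overline q(\omega)$.

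For finite disjoint $S'\supset S_n$, $Z'\supset Z_n$, the number $q(S',Z')$ is
the mean of $q$ over a part of this cylinder. Conversely, by martingale
convergence, $q$ is almost everywhere on the cylinder a limit of such numbers.
Hence $\underline q_n=\inf q(S',Z')$. By monotonicity we may take $Z'=Z_n$ and
let $S'$ increase to the complement of $E=Z_n\cup\{0\}$. The inner minima in
(\ref{saddle}) then form a decreasing sequence of continuous functions on the
finite-dimensional space $\cP(Z_n)$. They are bounded above by $\Phi(0,y)$,
which tends to $-\infty$ as $y\to\infty$. By compactness, the limit commutes
with the maximum:
\begin{equation}
\underline q_n=\max_{y\in\cP(Z_n)}\ \inf_{x\in\cP(\Z^d\setminus E)}\Phi(x,y).
\label{inf}
\end{equation}

A function $g\in L^2(f)$ is orthogonal to $\cP(\Z^d\setminus E)$ exactly when
$P=fg$ belongs to $\cP(E)$. The squared norm of the projection of a vector $u$
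on a subspace is the supremum of $2\re\langle u,g\rangle-\|g\|^2$ over that
subspace. Therefore
\[
\inf_x\int f|1+x+y|^2=
\sup_{P\in\cP(E)}\left(2\re\int(1+y)\overline P-\int\frac{|P|^2}f\right),
\]
where the expression in brackets is $0$ for $P=0$. Insert this in (\ref{inf})
and maximize over $y$ first. With $p=\hat P(0)$, the best choice is $y=P-p$.
Since $1/f-1=1/w$, we get
\[
\underline q_n=\sup_{P\in\cP(E)}\left(2\re p-|p|^2-\int\frac{|P|^2}w\right)
=\frac1{1+\sigma(1/w,Z_n)}.
\]
As $n\to\infty$, this gives the first formula in (\ref{lim}). The second is the
first applied to $1-\eta$.

Equation (\ref{dual}) therefore says that
$\underline q(\omega)=\overline q(\omega)$. If it fails, every version of $q$
oscillates by at least $\overline q(\omega)-\underline q(\omega)>0$ in every
neighbourhood of $\omega$. On the other hand, $\underline q$ is lower
semicontinuous, $\overline q$ is upper semicontinuous, and
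\begin{equation}
\underline q\le q\le\overline q\quad\mbox{a.s.} \label{between}
\end{equation}
Change $q$ on a null set so that (\ref{between}) holds everywhere. This version
is continuous wherever $\underline q=\overline q$. Thus (B) is proved.

For the rest of the section assume that $0<f<1$ a.e. For $X\subset\Z^d$ define
closed subspaces of $L^2=L^2(\T^d)$ by
\[
A(X)=\overline{L^2\cap w^{1/2}\cP(X)},\qquad
B(X)=\overline{L^2\cap w^{-1/2}\cP(X)}.
\]
If $X$ and $Y$ are disjoint, then $A(X)\perp B(Y)$. We claim that
{\it each of the following two conditions implies (\ref{dual})}:
\begin{eqnarray}
\sigma(1/w,Z)<\infty&\mbox{and}&A(S\cup\{0\})\oplus B(Z)=L^2;\label{c1}\\
\sigma(w,S)<\infty&\mbox{and}&A(S)\oplus B(Z\cup\{0\})=L^2.\label{c2}
\end{eqnarray}
By symmetry it is enough to consider (\ref{c1}). Choose $P\in\cP(Z)$ with
$w^{-1/2}(1+P)\in L^2$, and let $g$ be the projection of this function on
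$B(Z)^\perp$. Then $\|g\|^2=\sigma(1/w,Z)$. For every $Q\in\cP(S\cup\{0\})$ with
$w^{1/2}Q\in L^2$,
\[
\langle w^{1/2}Q,g\rangle=\int Q\,\overline{(1+P)}=\hat Q(0).
\]
By (\ref{c1}), $g$ lies in the closure of the set of these functions $w^{1/2}Q$.
Hence
\[
\|g\|^2=\sup\Big\{|\hat Q(0)|^2:\ Q\in\cP(S\cup\{0\}),\ \int|Q|^2w\le1\Big\}
=1/\sigma(w,S),
\]
as claimed.

\section{Continuity almost everywhere}
We begin with the necessity in (A). Suppose that $\int|T|^2/f=\infty$ for every
$T\ne0$. Then $\underline q\equiv0$ by (\ref{lim}). Almost sure quasi-locality
and (\ref{between}) would give $\int f=\E q=0$, which is excluded. So almost
sure quasi-locality provides $T_1\ne0$ with $\int|T_1|^2/f<\infty$, and likewise
$T_2\ne0$ with $\int|T_2|^2/(1-f)<\infty$. The product $T=T_1T_2$ satisfies
(\ref{K}).

Conversely, assume (\ref{K}). Then $0<f<1$ a.e.\ and $Tw^{\pm1/2}\in L^2$.
Fix $m$ with $T\in\cP(\Lambda_m)$. The subspace $T\cP(\Lambda_{n-m})$ of
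$\cP(\Lambda_n)$ has codimension
\[
c_n=|\Lambda_n|-|\Lambda_{n-m}|=o(|\Lambda_n|).
\]
Let $X$ and $Y$ be the sets of ones and zeros of $\eta$ in all of $\Z^d$, and put
$S=X\setminus\{0\}$, $Z=Y\setminus\{0\}$. We shall show that almost surely
\begin{equation}
\sigma(1/w,Z)<\infty,\qquad\sigma(w,S)<\infty, \label{fin}
\end{equation}
and
\begin{equation}
A(X)\oplus B(Y)=L^2. \label{fill}
\end{equation}
Then (\ref{c1}) holds when $\eta_0=1$, and (\ref{c2}) holds when $\eta_0=0$.
In both cases (\ref{dual}) follows, and with it (A).

To prove (\ref{fin}), call a site $k\in Y$ {\it exceptional} if every multiple
of $T$ in $\cP(Y)$ has zero $k$-th coefficient. The exponentials $e_k$ with
exceptional $k\in\Lambda_n$ are linearly independent modulo
$T\cP(\Lambda_{n-m})$, so there are at most $c_n$ of them. By stationarity, the
origin is exceptional with probability at most $c_n/|\Lambda_n|$ for every $n$,
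hence with probability zero.

If $\eta_0=0$ and $\sigma(1/w,Z)=\infty$, then the origin is exceptional. The
event $\{\sigma(1/w,Z)=\infty\}$ does not involve $\eta_0$, so $q=1$ a.s.\ on
it. In the same way, $q=0$ a.s.\ on $\{\sigma(w,S)=\infty\}$. But by
(\ref{between}) and (\ref{lim}), up to null sets,
\[
\sigma(1/w,Z)=\infty\ \Rightarrow\ q=1\ \Rightarrow\ \overline q=1\
\Rightarrow\ \sigma(w,S)=\infty\ \Rightarrow\ q=0.
\]
So the first event is null. By symmetry, so is the second, and (\ref{fin}) is
proved.

We turn to (\ref{fill}). Denote by $\Pi_V$ the orthogonal projection on a
subspace $V$, and by $\Pi_n$ the projection on $\cP(\Lambda_n)$. Put
$g=Tw^{1/2}$ and $W=g\,\cP(\Lambda_{n-m})$. Note that $g\in L^2$ and $g\ne0$
a.e. We first show that
\begin{equation}
\tr\,(1-\Pi_n)\Pi_W=o(|\Lambda_n|). \label{leak}
\end{equation}

Choose an orthonormal basis $h_i$ of $\cP(\Lambda_{n-m})$ for which the
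functions $gh_i$ are also orthogonal. Set
\[
\lambda_i=\|gh_i\|^2>0,\qquad b_i=\|(1-\Pi_n)gh_i\|^2\le\lambda_i.
\]
The trace in (\ref{leak}) is $\sum_i b_i/\lambda_i$. For any $\delta>0$,
\[
\frac{b_i}{\lambda_i}\le\frac{b_i+\delta}{\lambda_i+\delta}
\le\frac{b_i}\delta+\frac\delta{\lambda_i+\delta}
\le\frac{b_i}\delta+\int\frac{\delta\,|h_i|^2}{|g|^2+\delta}.
\]
The last step is Jensen's inequality for the probability density $|h_i|^2$.
The sums $\sum|h_i|^2$ and $\sum b_i$ do not depend on the orthonormal basis.
Computing them with the exponentials gives $\sum|h_i|^2=|\Lambda_{n-m}|$ and, by
dominated convergence,
\[
\sum_ib_i=\sum_j|\hat g(j)|^2\,\#\{k\in\Lambda_{n-m}:\ k+j\notin\Lambda_n\}
=o(|\Lambda_n|).
\]
Thus the upper limit of the trace divided by $|\Lambda_n|$ is at most
$\int\delta/(|g|^2+\delta)$. Letting $\delta\to0$ gives (\ref{leak}).

The space $V=W\cap w^{1/2}\cP(X\cap\Lambda_n)$ lies in both $A(X)$ and $W$, and
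$\dim V\ge|X\cap\Lambda_n|-c_n$. Therefore
\begin{eqnarray*}
\sum_{k\in\Lambda_n}\|\Pi_{A(X)}e_k\|^2\ \ge\ \tr\,\Pi_n\Pi_V
&\ge&\dim V-\tr\,(1-\Pi_n)\Pi_W\\
&\ge&|X\cap\Lambda_n|-o(|\Lambda_n|),
\end{eqnarray*}
with a non-random error term. The projection $\Pi_{A(X)}$ is measurable, being
the strong limit of $\Pi_{A(X\cap\Lambda_n)}$. Since $A(X+k)=e_kA(X)$, all the
terms on the left have the same expectation. Consequently, for every $k$,
\[
\E\|\Pi_{A(X)}e_k\|^2\ge\PP(\eta_0=1),\qquad
\E\|\Pi_{B(Y)}e_k\|^2\ge\PP(\eta_0=0),
\]
the second inequality being the first for $1-\eta$. The right-hand sides add up
to $1$, and the two subspaces are orthogonal. Hence almost surely every $e_k$
belongs to $A(X)\oplus B(Y)$. This gives (\ref{fill}) and completes the proof
of (A).

We now prove (D), so let $d=1$. We use Szeg\H o's theorem \cite{GS} in the
following form: $D_{n+1}(f)/D_n(f)\to G(f)$, and if $G(f)=0$ then the $e_k$ with
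$k<-n$ span $L^2(f)$ for every $n$.

Let $S_n$, $Z_n$ now denote the ones and zeros of $\eta$ in $[-n,-1]$, and put
\[
\gamma_n=q(S_n,Z_n),\qquad \gamma_{n,m}=q\big(S_n\cup[-n-m,-n-1],\,Z_n\big).
\]
Exactly as in Section 2, $\gamma_{n,m}$ decreases to $\underline\gamma_n$ as
$m\to\infty$. Formula (\ref{inf}) holds for $\underline\gamma_n$, with $x$
ranging over $\cP(S_n\cup(-\infty,-n-1])$. Also as there, $\gamma$ has an almost
everywhere continuous version if and only if
$\overline\gamma_n-\underline\gamma_n\to0$ a.s.

If $G(f)=0$, the infimum in (\ref{inf}) equals $-\int|y|^2$, so
$\underline\gamma_n\equiv0$. As $\E\overline\gamma_n\ge\int f>0$, almost
everywhere continuity fails. The case $G(1-f)=0$ is symmetric.

Suppose that both geometric means are positive. Let $F_m$ be the event that
$\eta=1$ on $[1-m,0]$. Let $\mu$ be the law of $(\eta_1,\dots,\eta_n)$, and
$\mu_m$ its law given $F_m$. For $\xi\in\{0,1\}^n$, the probability of $F_m$
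given $(\eta_1,\dots,\eta_n)=\xi$ is a product of $m$ translates of
(\ref{saddle}). Each factor is smallest when $\xi$ consists of ones. Bayes'
rule therefore gives
\[
\frac{\mu_m(\xi)}{\mu(\xi)}=\frac{\PP(F_m\mid\xi)}{\PP(F_m)}
\ge\frac{D_{m+n}(f)}{D_m(f)D_n(f)}.
\]
By the chain rule for relative entropy, stationarity, and Pinsker's inequality,
\[
2\sum_{k=0}^{n-1}\E(\gamma_k-\gamma_{k,m})^2
\le\sum_\xi\mu(\xi)\ln\frac{\mu(\xi)}{\mu_m(\xi)}
\le\ln\frac{D_m(f)D_n(f)}{D_{m+n}(f)}.
\]
Let $m\to\infty$. The numbers
$\E(\gamma_k-\underline\gamma_k)=\int f-\E\underline\gamma_k$ are nonnegative
and do not increase with $k$. Hence
\[
2n\Big(\int f-\E\underline\gamma_n\Big)^2\le\ln\frac{D_n(f)}{G(f)^n}=o(n).
\]
The same estimate for $1-\eta$ bounds $\E\overline\gamma_n-\int f$. Together
they give (\ref{rate}). Since $\overline\gamma_n-\underline\gamma_n$ is
monotone in $n$, it tends to zero a.s., and (D) is proved.

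\section{Continuity everywhere}
It remains to prove (C). Assume first (\ref{FH}), and put
\[
m_r=\max\{-1,\lfloor-\alpha_r-d/2\rfloor\}.
\]
A smooth function belongs to $L^2(w)$ exactly when, for every $r$, its
derivatives of order at most $m_r$ vanish at $\theta_r$. These are finitely many
linear conditions. The same description holds for $1/w$, with $-\alpha_r$ in
place of $\alpha_r$.

The two infima in (\ref{dual}) cannot both be infinite. Indeed, let
$\sigma(w,S)=\infty$. Then the functional $Q\mapsto\hat Q(0)$ on
$\cP(S\cup\{0\})$ vanishes whenever the above derivatives do, so it is a linear
combination of them. Applying this combination to $e_k$, we obtain an
exponential polynomial $u(k)=\sum_rp_r(k)e^{ik\cdot\theta_r}$ with $u(0)=1$ and
$u=0$ on $S$. If also $\sigma(1/w,Z)=\infty$, there is another one, $v$, with
$v(0)=1$ and $v=0$ on $Z$. Then $uv$ is the indicator of the origin. This is
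impossible, since the translates of an exponential polynomial span a
finite-dimensional space.

In view of (\ref{c1}) and (\ref{c2}), it now suffices to prove (\ref{fill}) for
{\it every} partition $\Z^d=X\cup Y$. Let $h\in L^2$ be orthogonal to $A(X)$
and $B(Y)$. The functional $\psi\mapsto\int\psi\,w^{1/2}\overline h$ is
continuous on $C^\infty\cap L^2(w)$, a closed subspace of finite codimension in
$C^\infty$. It vanishes on $\cP(X)\cap L^2(w)$. So it extends to a continuous
functional $\psi\mapsto\langle\psi,U\rangle$ on $C^\infty$ which vanishes on
$\cP(X)$. The distribution $U$ equals $w^{1/2}h$ away from the points
$\theta_r$, and $\hat U=0$ on $X$. In the same way we obtain a distribution $V$,
equal to $w^{-1/2}h$ away from these points, with $\hat V=0$ on $Y$.

Let $\varphi\ge0$ be a smooth function of integral one supported in the unit
ball, and let $\varphi_\ep=\ep^{-d}\varphi(\cdot/\ep)$. Let $\rho$ be smooth,
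equal to $1$ for $|\theta|\le3$ and to $0$ for $|\theta|\ge4$. For small $\ep$
put $\rho_r=\rho((\cdot-\theta_r)/\ep)$ and $\rho_0=1-\sum_{r\ge1}\rho_r$.
Since $U$ and $V$ have disjoint spectra,
\begin{equation}
0=\langle V*\varphi_\ep,U\rangle=
\sum_{r=0}^R\langle\rho_r\,(V*\varphi_\ep),U\rangle. \label{split}
\end{equation}

The term $r=0$ equals $\langle L_\ep h,h\rangle$, where
$L_\ep h=\rho_0w^{1/2}\big((w^{-1/2}h)*\varphi_\ep\big)$. By (\ref{FH}), the
ratio $w(\theta)/w(\theta')$ is bounded uniformly in $\ep$ when
$\rho_0(\theta)\ne0$ and $|\theta-\theta'|\le\ep$. Hence
$|L_\ep h|\le C|h|*\varphi_\ep$, and the operators $L_\ep$ are uniformly bounded
on $L^2$. They converge to the identity on functions vanishing near the points
$\theta_r$, and therefore strongly. So this term tends to $\|h\|^2$.

Consider a term with $r\ge1$. Take $\theta_r=0$ and write $\alpha=\alpha_r$,
$m=m_r$. Let $\psi$ range over a bounded set of smooth functions supported in
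$|\theta|\le5$. We claim that
\begin{equation}
|\langle\psi(\cdot/\ep),U\rangle|\le C\ep^{\alpha+d/2}\times
\begin{cases}a_r(\ep),&\alpha>0,\\ |\ln\ep|^{1/2},&\alpha<0,\end{cases}
\qquad a_r(\ep)=\ep^{-d/2}\int_{|\theta|\le5\ep}|h|. \label{loc}
\end{equation}
For $\alpha>0$ this is immediate, because $U$ is then the function $w^{1/2}h$
in a full neighbourhood of $0$.

For $\alpha<0$, let $\tau$ be the Taylor polynomial of $\psi$ at $0$ of degree
$m$, with $\tau=0$ if $m=-1$. Let $\chi$ be a fixed cutoff, equal to $1$ near
$0$ and to $0$ near the other singular points. The difference
$\psi(\theta/\ep)-\chi(\theta)\tau(\theta/\ep)$ is $O(|\theta/\ep|^{m+1})$ for
$|\theta|\le5\ep$. Elsewhere it is $O(|\theta/\ep|^m)$, and it is zero there if
$m=-1$. By the choice of $m$,
\[
2m+2+2\alpha+d>0,\qquad\mbox{and}\qquad 2m+2\alpha+d\le0\ \mbox{ if }m\ge0.
\]
So the squared norm of the difference in $L^2(w)$ is
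$O(\ep^{2\alpha+d}|\ln\ep|)$. By the Cauchy--Schwarz inequality, its pairing
with $U$ obeys (\ref{loc}). For $m\ge0$ the remaining pairing
$\langle\chi\,\tau(\cdot/\ep),U\rangle$ is $O(\ep^{-m})=O(\ep^{\alpha+d/2})$.
This proves (\ref{loc}).

The same estimate holds for $V$, with $-\alpha$ in place of $\alpha$. Denote
its right-hand side by $b(\ep)$. Applying it to the translates of $\varphi$ and
of its derivatives, we see that
$\rho_r\,(V*\varphi_\ep)=\ep^{-d}b(\ep)\psi(\cdot/\ep)$, with $\psi$ in a
bounded set as above. Exactly one of $\pm\alpha$ is positive, so (\ref{loc})
yields
\[
|\langle\rho_r\,(V*\varphi_\ep),U\rangle|\le C\,a_r(\ep)\,|\ln\ep|^{1/2}.
\]

Let $s_i$ be the $L^2$ norm of $h$ on the shell
$5\cdot2^{-i-1}<|\theta|\le5\cdot2^{-i}$. Then
\[
a_r(2^{-j})\le C\sum_{i\ge j}2^{-(i-j)d/2}s_i,
\]
so the sequence $\sum_ra_r(2^{-j})$ is square summable in $j$. It follows that
$\sqrt j\,\sum_ra_r(2^{-j})\to0$ along a subsequence. Along it, with
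$\ep=2^{-j}$, equation (\ref{split}) gives $\|h\|^2=0$. This proves (i).

For (ii) we exhibit a point of discontinuity whose zeros fill a half-space.
By symmetry, and after relabelling the coordinates, we may assume that $f=0$ on
the graph $\Gamma$ of a real analytic function $\theta_d=\phi(\theta')$, where
$\phi$ is defined on a ball in $\R^{d-1}$ and is not affine. As $f$ and $1-f$
are nonzero analytic functions, $\ln w$ is integrable. Since $1/w$ is not
integrable near any point of $\Gamma$, every polynomial $P$ with
$\int|P|^2/w<\infty$ vanishes on $\Gamma$.

The polynomials vanishing on $\Gamma$ form a prime ideal in the ring of Laurent
polynomials, because $\Gamma$ is connected and analytic. If this ideal is zero,
(\ref{K}) fails and we are done by (A). Otherwise, note that its elements vanish
on the complex hypersurface $z_d=\phi(z')$. So the ideal has height one, and it
is generated by a single polynomial $T$.

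The gradient of $\phi$ is holomorphic and not constant, so it is non-real at
some complex point. At that point the map
$z'\mapsto\operatorname{Im}(z',\phi(z'))\in\R^d$ has rank $d$. Thus the
imaginary parts of the zeros of $T$ fill an open set. We can therefore find
$\theta^0\in\T^d$, $s>0$ and $v\in\Z^d$ such that $T(\theta^0+isv)=0$ and the
numbers $v\cdot k$ are distinct for the frequencies $k$ of $T$.

Order $\Z^d$ lexicographically by $(v\cdot k,k_1,\dots,k_d)$. For a polynomial
$Q\ne0$, let $k_0$ be its lowest frequency and $c(Q)=\hat Q(k_0)$. The function
$c$ is multiplicative. On the finitely many frequencies of $Q$, the order is
induced by $k\mapsto v'\cdot k$ for some $v'\in\Z^d$. Apply Jensen's formula in
the unit disc to
\[
t\mapsto\sum_k\hat Q(k)\,e^{ik\cdot\theta}\,t^{\,v'\cdot(k-k_0)}
\]
and integrate over $\theta$. This gives $G(|Q|)\ge|c(Q)|$. For $Q=T$ we can take
$v'=v$. The polynomial in $t$ then has the zero $e^{-s}$ when $\theta=\theta^0$,
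and hence a zero in the open disc for all nearby $\theta$. Consequently
\[
\kappa=G(|T|)/|c(T)|>1 .
\]

Let $Z$ be the set of positive elements in this order, and $S=-Z$. Suppose that
$P\in\cP(Z)$ and $\int|1+P|^2/w<\infty$. Then $1+P=TQ$ with $c(T)c(Q)=1$, so
$G(|1+P|)\ge\kappa$. For $P\in\cP(S)$, the reversed order gives
$G(|1+P|)\ge1$. By the inequality between the arithmetic and geometric means,
\[
\sigma(w,S)\ge G(w)>\kappa^{-2}G(w)\ge1/\sigma(1/w,Z).
\]
Thus (\ref{dual}) fails at this configuration, and (ii) follows from (B).

\end{document}
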